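\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title{Weakly Secure Summation of General Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

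\begin{abstract}
The known capacity results for secure summation among $K$ users assume independent uniform inputs. For such inputs, Li, Zhao and Sun showed that protecting a few inputs at a time against a few colluders takes a key whose size does not grow with $K$. We find the optimal communication and key rates when the protected inputs are not uniform, for arbitrary security and collusion patterns. The protected inputs may be independent with arbitrary full-support distributions. They may also be correlated, under conditions that hold for every full-support source when security is full. Unprotected inputs, if any, are uniform. Every user must communicate at the entropy of the sum, and the optimal key rate is the value of a linear program whose coefficients are entropies of the source. The uniform case recovers the rate of Li, Zhao and Sun and turns out to be exceptional. For identically distributed independent inputs that are all protected, the key rate stays bounded in $K$ if and only if the inputs are uniform on a coset of a subgroup. For integer inputs, the weakest security costs asymptotically as much key as full security. We also find the communication rate region with user dropouts. The converses hold for nonlinear schemes with vanishing error and vanishing leakage rate.
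\end{abstract}

\section{Introduction}

This work studies secure summation \cite{ZS_Sum}. Each of $K$ users holds an input $W_k$ and a key $Z_k$, and sends one message $X_k$ to a server. The server must recover $W_1+\cdots+W_K$. For independent uniform inputs over a finite field, the best protocol adds a zero-sum pad to the inputs. It costs one transmitted symbol per user and $K-1$ key symbols in total for each input symbol.

To reduce the key, Li, Zhao and Sun \cite{LZS} asked only that each set of inputs from a given family be hidden from the server, which may collude with any set of users from a second family. They found the optimal key rate for every such pair of families. If any $S$ inputs are to be hidden against any $T$ colluders, this rate is $\min(S+T,K-1)$, so it no longer grows with $K$. The result has since been carried over to other networks \cite{LZC,LZHC}.

To our knowledge, all of these capacity results, as well as those for dropouts \cite{ZS_Agg,ZWC} and for partial leakage \cite{CKY}, take the inputs to be independent and uniform. The inputs that motivate the problem, such as quantized model updates, counts and histograms, are not. Under full security the usual protocol remains safe for such inputs, but it may be wasteful. Under weak security even its safety is lost, because the unexposed inputs serve as part of the key. So there are two basic questions. How far can secure summation be compressed? And does the saving from weak security survive?

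The main result of this work answers both. Let $h$ be the entropy of one symbol of the sum. When every user is protected, the optimal rates are $h$ for each message and
\begin{equation}\label{eq:intro}
(K-1)h-\min_{\cS,\cT}H\big(\text{inputs}\,\big|\,\text{sum, inputs in }\cS\cup\cT\big)
\end{equation}
for the key, where $\cS$ and $\cT$ range over the security and colluding sets. When some users are unprotected, a linear program decides how much key they receive (Theorem~\ref{thm:main}, which also lists the assumptions on the source). The second term of (\ref{eq:intro}) nearly cancels the first only for very special inputs. Suppose that $1000$ users hold independent bits and that each single input must be hidden, without collusion. For unbiased bits, the key rate is $1$. For bits that equal one with probability $0.1$, it is about $531$. Full security costs about $999$.

The converse rests on one observation: hiding a \emph{single} input forces the other $K-1$ messages to be nearly independent of the sum. This follows from a quantitative double Markov inequality whose constant does not depend on the block length.

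Several ingredients come from earlier work. Compressing a sum with a common linear hash is due to K\"orner and Marton \cite{KM}. For two senders under full security, the optimality of the padded K\"orner--Marton scheme was shown for doubly symmetric binary sources in \cite{DDMP}, and general lower bounds based on residual information are given in \cite{DPP}; we claim nothing new for $K=2$. The cost of private frequency estimation was bounded in \cite{COCB} for schemes that use an additive aggregation step, a restriction that we do not impose. The double Markov inequality is of a known type \cite{AG,CK,MM}, and our hashing lemma is a variant of privacy amplification \cite{BBCM}. We prove both in the form needed.

\section{Problem Statement and Definitions}\label{sec:model}

There are $K\ge2$ users, and $[K]=\{1,\dots,K\}$. Logarithms are to base $q$. The \emph{source} is a random vector $w=(w_1,\dots,w_K)\in\F_q^K$. User $k$ holds $W_k\in\F_q^L$, and the $L$ coordinates of $W=(W_1,\dots,W_K)$ are i.i.d.\ copies of $w$. For $\cA\subseteq[K]$ we write $W_\cA=(W_k)_{k\in\cA}$, and similarly for other variables. The subscript $-k$ stands for $[K]\setminus\{k\}$. Partial sums are denoted by
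\[
\sigma_\cA=\sum_{k\in\cA}w_k,\qquad \Sigma_\cA=\sum_{k\in\cA}W_k,\qquad \sigma=\sigma_{[K]},\qquad \Sigma=\Sigma_{[K]} .
\]

A source key $Z\in\F_q^{L_Z}$ is independent of $W$, and the key $Z_k$ of user $k$ is a function of $Z$. User $k$ computes $X_k\in\F_q^{L_k}$ from $(W_k,Z_k)$. It may use private randomness, which is not charged to the key. From $X=(X_1,\dots,X_K)$ the server forms an estimate $\widehat\Sigma$ with
\begin{equation}\label{eq:corr}
\text{[Correctness]}\qquad \Pr\big(\widehat\Sigma\ne\Sigma\big)\le\epsilon .
\end{equation}
As in \cite{LZS}, we are given a family of \emph{security sets} and a family of \emph{colluding sets}. Both families are nonempty and closed under taking subsets, and some security set is nonempty. For every security set $\cS$ and every colluding set $\cT$ we require
\begin{equation}\label{eq:sec}
\text{[Security]}\qquad I\big(W_\cS;X\,\big|\,\Sigma,W_\cT,Z_\cT\big)\le\delta .
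\end{equation}
\emph{Full security} means that $[K]$ is a security set.

A tuple $(R_1,\dots,R_K,R_Z)$ is \emph{achievable} if there are schemes with $L\to\infty$, $\epsilon\to0$, $\delta/L\to0$, $\limsup L_k/L\le R_k$ and $\limsup L_Z/L\le R_Z$. The infimum of $R_Z$ over achievable tuples is $R_Z^*$. The schemes that we construct have $\delta\to0$.

\subsection{Auxiliary Definitions}

\begin{definition}[Protected users and bystanders]
The union of the security sets is the set $\cP$ of \emph{protected users}. The users in $\cB=[K]\setminus\cP$ are \emph{bystanders}.
\end{definition}

\begin{definition}[Exposed sets and spare entropy]
Let $\fA$ be the family of all unions $\cS\cup\cT$ of a security set and a colluding set. Put
\[
h=H(\sigma),\qquad e_\cA=H(w\mid\sigma,w_\cA)\quad\text{for }\cA\in\fA .
\]
We call $e_\cA$ the \emph{spare entropy} of $\cA$.
\end{definition}

\begin{definition}[Admissible source]\label{def:adm}
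The source is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] The support of $w$ is $\cW^K$ for some $\cW\subseteq\F_q$ with $|\cW|\ge2$.
\item[(A2)] Every $k\in\cP$ lies in a security set $\cS$ such that $w_k$ is independent of $w_{[K]\setminus\cS}$ given $w_{\cS\setminus\{k\}}$.
\item[(A3)] The inputs of the bystanders are uniform on $\F_q$, independent of each other, and independent of $w_\cP$.
\end{enumerate}
\end{definition}

Condition (A2) always holds for independent inputs (take $\cS=\{k\}$), and it always holds under full security (take $\cS=[K]$). Between these extremes, it holds for a Markov random field whenever each user is protected together with its neighbors. Condition (A3) is void when every user is protected.

Integer inputs are included. Given a finite $\cW\subset\mathbb{Z}^d$, choose a large prime $q$ and a homomorphism $\mathbb{Z}^d\to\F_q$ that is injective on the $j$-fold sumset of $\cW$ for each $j\le K$. The integer problem is then the same as the problem over $\F_q$, and rates measured in bits do not depend on $q$. The choice $\cW=\{\text{unit vectors}\}$ gives histograms.

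We will follow two examples.

\begin{example}\label{ex1}
Let $K=3$ and $q=2$, with independent inputs that equal one with probability $0.1$. The security sets are $\emptyset,\{1\},\{2\},\{3\}$, and there is no collusion. The sums of one, two and three inputs have entropies $h_1\approx0.469$, $h_2\approx0.680$ and $h=h_3\approx0.802$. Here $\cB=\emptyset$ and $e_{\{k\}}=2h_1-h_2$.
\end{example}

\begin{example}\label{ex2}
Let $K=4$ with independent inputs. The security sets are $\emptyset,\{1\},\{2\}$, and the colluding sets are $\emptyset,\{3\},\{4\}$. The inputs $w_1,w_2$ have full support and entropy $\theta$ each, and $w_3,w_4$ are uniform. Here $\cB=\{3,4\}$ and $h=1$. The maximal sets in $\fA$ are $\{i,j\}$ with $i\in\{1,2\}$ and $j\in\{3,4\}$, and each has spare entropy $\theta$.
\end{example}

\section{Result}

\begin{theorem}\label{thm:main}
Consider $K\ge2$ users, arbitrary security and colluding sets, and an admissible source. Let $\rho^*$ be the optimal value of the following linear program in the variables $(b_j)_{j\in\cB}$:
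\begin{align}
\min\ \max_{\cA\in\fA}\quad &(K-1)h-e_\cA-\sum_{j\in\cB\cap\cA}(1-b_j)\label{eq:obj}\\
\text{subject to}\quad &\sum_{j\in\cB\setminus\cA}b_j\ge1-H(\sigma_\cP\mid w_\cA)\quad\text{for all }\cA\in\fA\text{ with }\cB\not\subseteq\cA,\label{eq:con}\\
&0\le b_j\le1\quad\text{for all }j\in\cB .\label{eq:box}
\end{align}
Every achievable tuple satisfies
\begin{equation}\label{eq:region}
R_k\ge h\quad\text{for all }k\in[K],\qquad R_Z\ge\rho^* .
\end{equation}
Conversely, every tuple satisfying (\ref{eq:region}) is achievable provided that
\begin{equation}\label{eq:mild}
\max_kH(w_k)\le h\qquad\text{or}\qquad\min_{\cA\in\fA}e_\cA\le h .
\end{equation}
Condition (\ref{eq:mild}) holds whenever the inputs are independent, or there is a bystander, or security is full.
\end{theorem}

The last sentence is immediate. A sum of independent variables has at least the entropy of each summand, a bystander makes $h=1$, and $e_{[K]}=0$. The program is feasible, since all $b_j$ may be set to $1$.

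For Example~\ref{ex1} there are no variables, and $R_Z^*=2h_3-2h_1+h_2\approx1.345$. This exceeds the rate $1$ for unbiased bits, although the inputs carry less information. For Example~\ref{ex2}, the constraints reduce to $b_3,b_4\ge1-\theta$, and $R_Z^*=3-2\theta$. The bystanders need keys as soon as $\theta<1$. For independent uniform inputs, $\rho^*$ is the optimal key rate of \cite{LZS} (see Remark~\ref{rem:uniform}).

Two special cases deserve their own statements.

\begin{corollary}\label{cor:full}
Under full security, for any colluding sets and any correlated source satisfying (A1), the achievable tuples are exactly those with $R_k\ge H(\sigma)$ for all $k$ and $R_Z\ge(K-1)H(\sigma)$.
\end{corollary}

Thus the padded K\"orner--Marton scheme is optimal for every such source and every $K$. Without security, the K\"orner--Marton scheme is not optimal in general.

\begin{corollary}\label{cor:many}
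Let the inputs be independent with a common distribution $\mu$ that is not a point mass, and let $h_j$ be the entropy of a sum of $j$ inputs. Let every set of at most $S\ge1$ users be a security set and every set of at most $T$ users be a colluding set, with $a=S+T\le K-1$. Then
\begin{equation}\label{eq:many}
R_Z^*=(K-1)h_K-(K-a)h_1+h_{K-a} .
\end{equation}
For fixed $a$ and $\mu$, the following hold as $K\to\infty$.
\begin{enumerate}
\item If $\mu$ is uniform on a coset of an additive subgroup of $\F_q$, then $R_Z^*=ah_1$.
\item For every other $\mu$ on $\F_q$, we have $R_Z^*/K\to\log|\Gamma|-h_1>0$, where $\Gamma$ is the additive group generated by the differences of points in the support of $\mu$.
\item If $\mu$ is finitely supported on $\mathbb{Z}$, then $R_Z^*=(1+o(1))\frac K2\log_2K$ bits. Its ratio to the optimal key rate for full security tends to $1$.
\end{enumerate}
\end{corollary}

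\begin{proof}
The spare entropy is smallest for $|\cA|=a$, where it equals $(K-a)h_1-h_{K-a}$. This gives (\ref{eq:many}). In the first case $h_j=h_1$ for all $j\ge1$. In the second case, translate $\mu$ so that $0$ is in its support. The random walk with step $\mu$ is then irreducible and aperiodic on $\Gamma$, so $h_j\to\log|\Gamma|$. Also $h_1<\log|\Gamma|$, because $\mu$ is not uniform on $\Gamma$. In the third case, the sum of $j$ inputs has variance $O(j)$ and point probabilities $O(j^{-1/2})$, so $h_j=\frac12\log_2j+O(1)$ bits. Compare with Corollary~\ref{cor:full}.
\end{proof}

The same method settles the communication rates when users drop out. That result is Theorem~\ref{thm:drop} in Section~\ref{sec:drop}.

\section{Converse Proof of Theorem~\ref{thm:main}}\label{sec:converse}

\subsection{Proof of Example~\ref{ex1}}

To see the idea, suppose for now that $\epsilon=\delta=0$ and that the users have no private randomness. Put $Y=(X_2,X_3)$. Since $W_1$ is independent of $(Y,W_2+W_3)$, we have the Markov chain
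\[
Y\ -\ (W_2+W_3)\ -\ \Sigma .
\]
Given $\Sigma$, knowing $W_2+W_3$ is the same as knowing $W_1$. So security for $\{1\}$ gives the opposite chain
\[
Y\ -\ \Sigma\ -\ (W_2+W_3) .
\]
The distribution of $Y$ given $(W_2+W_3,\Sigma)$ therefore depends on the first argument alone, and also on the second alone. All pairs of arguments occur, so this distribution is constant. In other words, $Y$ is independent of $(\Sigma,W_1)$.

The server decodes $\Sigma$ from $(X_1,Y)$, and hence $H(X_1\mid X_2,X_3)\ge h_3L$. The same holds for the other two users. It follows that
\[
2h_3L\le H(Y)=H(Y\mid\Sigma,W_1)\le H(Z)+H(W\mid\Sigma,W_1)\le L_Z+(2h_1-h_2)L,
\]
which is the desired bound.

The step that needs care when $\delta>0$ is the use of the two Markov chains. Most pairs of length-$L$ arguments have exponentially small probability, so a direct continuity argument fails.

\subsection{A Double Markov Inequality}

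Call a pair $(u,v)$ of finite random variables \emph{connected} if any two points of its support are joined by a path in the support whose consecutive points agree in one of the two coordinates.

\begin{lemma}\label{lem:dm}
Let $(u,v)$ be connected. Suppose its support has $s$ points, each of probability at least $p_0$, and put $C=8s^2/p_0^2$. Let $(U,V)$ consist of $L$ i.i.d.\ copies of $(u,v)$. Then every discrete random variable $Y$ satisfies
\begin{equation}\label{eq:dm}
I(Y;U,V)\le C\big[I(Y;U\mid V)+I(Y;V\mid U)\big].
\end{equation}
\end{lemma}

\begin{proof}
The inequality does not depend on the base of the logarithm, so we use natural logarithms. First let $L=1$. Let $p$ be the distribution of $(u,v)$, let $\nu$ be any distribution on its support, and put $r=\nu/p$. Define
\[
E=\sum_v\nu(v)D\big(\nu(\cdot|v)\,\|\,p(\cdot|v)\big)+\sum_u\nu(u)D\big(\nu(\cdot|u)\,\|\,p(\cdot|u)\big).
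\]
For a support point $(u,v)$ with $\nu(v)>0$, Pinsker's inequality gives
\[
2E\ge\nu(v)\big(\nu(u|v)-p(u|v)\big)^2=\frac{p(u,v)^2}{\nu(v)}\Big(r(u,v)-\frac{\nu(v)}{p(v)}\Big)^2 .
\]
Hence $|r(u,v)-\nu(v)/p(v)|\le\sqrt{2E}/p_0$. This also holds when $\nu(v)=0$, as both terms then vanish. The same bound holds with the roles of $u$ and $v$ exchanged. So $r$ changes by at most $2\sqrt{2E}/p_0$ between support points that share a coordinate. Since the pair is connected and $r$ has mean $1$ under $p$, we get $|r-1|\le2s\sqrt{2E}/p_0$ everywhere. Therefore
\[
D(\nu\|p)\le\sum_{u,v} p(u,v)\big(r(u,v)-1\big)^2\le CE .
\]
Take $\nu$ to be the distribution of $(u,v)$ given $Y=y$, and average over $y$. This proves (\ref{eq:dm}) for $L=1$.

For general $L$, put $Y_l=(Y,U_1,\dots,U_{l-1},V_1,\dots,V_{l-1})$. Since the copies are independent, $I(Y;U,V)=\sum_lI(Y_l;U_l,V_l)$ and
\[
I(Y;U\mid V)=\sum_lI\big(Y,U_1,\dots,U_{l-1},(V_i)_{i\ne l};U_l\,\big|\,V_l\big)\ge\sum_lI(Y_l;U_l\mid V_l).
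\]
The same holds with $U$ and $V$ exchanged. Now apply the case $L=1$ to each $Y_l$ and sum.
\end{proof}

All the pairs that we need are connected for one reason.

\begin{lemma}\label{lem:conn}
Assume (A1), and let $k\in\cJ\subseteq[K]$. If $u$ is a function of $w_{\cJ\setminus\{k\}}$ and $v=\sigma_\cJ$, then $(u,v)$ is connected.
\end{lemma}

\begin{proof}
The support of $(u,v)$ is the image of $\cW^\cJ$. Changing coordinate $k$ preserves $u$, and permuting the coordinates preserves $v$. These two kinds of moves connect any two points of $\cW^\cJ$.
\end{proof}

From now on, $C$ denotes the largest constant of Lemma~\ref{lem:dm} over the finitely many pairs that we use. It does not depend on $L$ or on the scheme.

\subsection{Proof of $R_k\ge h$}

Fix a scheme satisfying (\ref{eq:corr}) and (\ref{eq:sec}). Because $Z$ is independent of $W$, every security set $\cS$ and colluding set $\cT$ satisfy
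\begin{equation}\label{eq:nokey}
I(W_\cS;X\mid\Sigma,W_\cT)\le I(W_\cS;X,Z_\cT\mid\Sigma,W_\cT)=I(W_\cS;X\mid\Sigma,W_\cT,Z_\cT)\le\delta .
\end{equation}
We first show that all the protected inputs in an exposed set are hidden jointly.

\begin{lemma}\label{lem:joint}
Let $\cA\in\fA$ and $\cQ=\cA\cap\cB$. Then $\cQ$ is a colluding set and
\[
I(W_{\cA\cap\cP};X\mid\Sigma,W_\cQ)\le(K+1)\delta .
\]
\end{lemma}

\begin{proof}
Write $\cA=\cS\cup\cT$. Since $\cS\subseteq\cP$, we have $\cQ=\cT\cap\cB$, which is a colluding set. Expand the mutual information by the chain rule, taking the users of $\cT\cap\cP$ one at a time and then the whole set $\cS$. Each singleton in $\cP$ is a security set, and each conditioning set is a subset of $\cT$. So every term is at most $\delta$ by (\ref{eq:nokey}).
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:blind}
For every $k\in\cP$ and every colluding set $\cQ\subseteq\cB$,
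\begin{equation}\label{eq:blind}
I(X_{-k};\Sigma\mid W_\cQ)\le C\delta .
\end{equation}
For every $k\in\cB$, we have $I(X_{-k};\Sigma)=0$.
\end{lemma}

\begin{proof}
If $k\in\cB$, then $W_k$ is uniform and independent of $(X_{-k},W_{-k})$, which gives the second claim.

Let $k\in\cP$, and take the security set $\cS\ni k$ from (A2). Define
\[
Y=(X_{-k},W_\cQ),\qquad U=\big(W_{\cS\setminus\{k\}},\ \Sigma_{[K]\setminus(\cS\cup\cQ)}\big),\qquad V=\Sigma_{[K]\setminus\cQ}.
\]
By Lemma~\ref{lem:conn}, $(U,V)$ consists of i.i.d.\ copies of a connected pair.

The pair $(Y,U)$ is generated from $W_{-k}$ and from randomness independent of $W$. By (A2), it is therefore independent of $W_k$ given $W_{\cS\setminus\{k\}}$. Given $U$, the variables $V$ and $W_k$ determine each other. Hence
\[
I(Y;V\mid U)=I(Y;W_k\mid U)=0 .
\]
Next, $U$ is a function of $(W_\cS,V)$, and $W_\cQ$ is independent of $(W_\cS,V)$ by (A3). Hence
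\[
I(Y;U\mid V)\le I(Y;W_\cS\mid V)=I(X_{-k};W_\cS\mid\Sigma,W_\cQ)\le\delta,
\]
where the last step is (\ref{eq:nokey}). Lemma~\ref{lem:dm} now gives $I(Y;V)\le C\delta$. Finally,
\[
I(X_{-k};\Sigma\mid W_\cQ)=I(X_{-k};V\mid W_\cQ)\le I(Y;V). \qedhere
\]
\end{proof}

Put $\eta=1+\epsilon L+C\delta$. Fano's inequality gives $I(X;\Sigma)\ge hL-1-\epsilon L$. Lemma~\ref{lem:blind} with $\cQ=\emptyset$ then shows that, for every $k\in[K]$,
\begin{equation}\label{eq:share}
L_k\ge I(X_k;\Sigma\mid X_{-k})=I(X;\Sigma)-I(X_{-k};\Sigma)\ge hL-\eta .
\end{equation}
Since $\eta/L\to0$, we obtain $R_k\ge h$.

\subsection{Proof of $R_Z\ge\rho^*$}

Fix one protected user $k_0$ and put $Y=X_{-k_0}$. The messages are independent given $(W,Z)$. So the chain rule and (\ref{eq:share}) give
\begin{equation}\label{eq:total}
I(Y;W,Z)\ge\sum_{k\ne k_0}\big[H(X_k\mid X_{-k})-H(X_k\mid W,Z)\big]=\sum_{k\ne k_0}I(X_k;W,Z\mid X_{-k})\ge(K-1)(hL-\eta).
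\end{equation}
We read off a point of the linear program from the scheme. For $j\in\cB$, define
\[
b_j=\frac1LH\big(W_j\,\big|\,Y,(W_i)_{i\in\cB,\,i<j}\big)\in[0,1].
\]
Fix $\cA\in\fA$ and put $\cQ=\cA\cap\cB$. Conditioning reduces entropy, so the chain rule yields
\begin{equation}\label{eq:chain}
H(W_\cQ\mid Y)\ge L\sum_{j\in\cQ}b_j,\qquad H(W_{\cB\setminus\cA}\mid Y,W_\cQ)\le L\sum_{j\in\cB\setminus\cA}b_j .
\end{equation}
Put $\zeta=(C+K+1)\delta$. Adding the bounds of Lemmas~\ref{lem:joint} and \ref{lem:blind}, we have
\begin{equation}\label{eq:zeta}
I(Y;\Sigma,W_{\cA\cap\cP}\mid W_\cQ)\le\zeta .
\end{equation}

First consider the objective. By (\ref{eq:chain}) and (\ref{eq:zeta}),
\begin{align*}
I(Y;W)&=I(Y;W_\cQ)+I(Y;\Sigma,W_{\cA\cap\cP}\mid W_\cQ)+I(Y;W\mid\Sigma,W_\cA)\\
&\le L\sum_{j\in\cQ}(1-b_j)+\zeta+Le_\cA .
\end{align*}
Since $L_Z\ge I(Y;Z\mid W)=I(Y;W,Z)-I(Y;W)$, combining this with (\ref{eq:total}) gives
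\begin{equation}\label{eq:finite}
L_Z\ge L\Big[(K-1)h-e_\cA-\sum_{j\in\cB\cap\cA}(1-b_j)\Big]-(K-1)\eta-\zeta .
\end{equation}

Second, consider the constraints. Suppose that $\cB\not\subseteq\cA$. A uniform input lies outside $\cA$, so $H(\Sigma\mid W_\cA)=L$. By (\ref{eq:zeta}), $I(Y;\Sigma\mid W_\cA)\le\zeta$. Also, $\Sigma$ is a function of $(\Sigma_\cP,W_\cA,W_{\cB\setminus\cA})$. Therefore
\begin{equation}\label{eq:approxcon}
L-\zeta\le H(\Sigma\mid Y,W_\cA)\le H(\Sigma_\cP\mid W_\cA)+H(W_{\cB\setminus\cA}\mid Y,W_\cQ)\le LH(\sigma_\cP\mid w_\cA)+L\sum_{j\in\cB\setminus\cA}b_j .
\end{equation}

The vector $(b_j)$ does not depend on $\cA$. Along a sequence of schemes, pass to a subsequence on which it converges. By (\ref{eq:approxcon}) the limit satisfies (\ref{eq:con}). By (\ref{eq:finite}) its objective value is at most $R_Z$. Hence $R_Z\ge\rho^*$. \qed

\begin{remark}\label{rem:robust}
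The linear growth in Corollary~\ref{cor:many} does not come from insisting on vanishing leakage. Suppose that $\mu$ has full support on $\F_q$, with least probability $\mu_0$. The only pairs needed are $(\sigma_{-k},\sigma)$. They have $s=q^2$ and $p_0\ge\mu_0^2$, so $C$ does not depend on $K$. Then (\ref{eq:finite}) shows that
\[
L_Z/L\ge\rho^*-O\big(K(\epsilon+\delta/L+1/L)\big),
\]
with a constant depending only on $\mu$. For nonuniform $\mu$, the key rate thus stays linear in $K$ even if a sufficiently small constant error probability and leakage rate are allowed.
\end{remark}

\section{Achievability Proof of Theorem~\ref{thm:main}}\label{sec:ach}

A zero-sum pad of full dimension shows the server nothing but the sum. Each linear constraint added to the pad saves one key symbol, and shows the server one more linear function of the inputs. We add as many random constraints as the spare entropy can absorb.

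\subsection{The Scheme}

Let $(b_j)$ be an optimal solution of the linear program, and define
\begin{equation}\label{eq:cstar}
c^*=\min_{\cA\in\fA}\Big[e_\cA-\sum_{j\in\cB\setminus\cA}(1-b_j)\Big],\qquad\text{so that}\qquad\rho^*=(K-1)h-\sum_{j\in\cB}(1-b_j)-c^* .
\end{equation}
The constraints of the program are used through the following lemma.

\begin{lemma}\label{lem:lp}
For all $\cA\in\fA$ and $\cJ\subseteq\cB\setminus\cA$, we have $H(w_\cJ\mid\sigma,w_\cA)\ge\sum_{j\in\cJ}(1-b_j)$. Moreover, $c^*\ge0$, and $\rho^*\ge0$ under (\ref{eq:mild}).
\end{lemma}

\begin{proof}
Assume $\cJ\ne\emptyset$. If $\cJ$ is a proper subset of $\cB\setminus\cA$, then another uniform input masks $\sigma$, and the entropy equals $|\cJ|$. If $\cJ=\cB\setminus\cA$, then
\[
H(w_\cJ\mid\sigma,w_\cA)=H(w_\cJ\mid w_\cA)+H(\sigma\mid w_\cJ,w_\cA)-H(\sigma\mid w_\cA)=|\cJ|+H(\sigma_\cP\mid w_\cA)-1,
\]
and the claim is (\ref{eq:con}). Since $e_\cA\ge H(w_{\cB\setminus\cA}\mid\sigma,w_\cA)$, we get $c^*\ge0$.

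If $\max_kH(w_k)\le h$, then $e_\emptyset=H(w_1,\dots,w_{K-1}\mid\sigma)\le(K-1)h$, and the term $\cA=\emptyset$ in (\ref{eq:obj}) shows that $\rho^*\ge0$. Otherwise $h<1$, so $\cB=\emptyset$. Then (\ref{eq:mild}) says that $c^*\le h$, and $\rho^*=(K-1)h-c^*\ge0$.
\end{proof}

Fix a small $\gamma>0$, and write $x^+=\max(x,0)$. Set
\[
n_j=\big\lfloor L(1-b_j-\gamma)^+\big\rfloor\quad(j\in\cB),\qquad c=\big\lfloor L(c^*-\gamma)^+\big\rfloor .
\]
The inputs are compressed by a matrix $\mathbf A\in\F_q^{n\times L}$, chosen as follows.
\begin{itemize}
\item If $h=1$, let $n=L$ and let $\mathbf A$ be the identity.
\item If $h<1$, so that $\cB=\emptyset$, let $n=\lceil L(h+\gamma)\rceil$ and draw $\mathbf A$ uniformly at random.
\end{itemize}
Independently, draw uniformly random matrices $\mathbf D_j\in\F_q^{n_j\times n}$ for $j\in\cB$, and $\mathbf G\in\F_q^{c\times Kn}$. All these matrices are public, and they will be fixed at the end. The keys $(Z_1,\dots,Z_K)$ are uniform on the subspace
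\[
\cK=\Big\{z\in(\F_q^n)^K:\ \sum_kz_k=0,\quad\mathbf D_jz_j=0\ \ (j\in\cB),\quad\mathbf Gz=0\Big\},
\]
which takes $L_Z=\dim\cK$ key symbols. The messages are
\[
X_k=\mathbf AW_k+Z_k .
\]
In Example~\ref{ex1}, the saving comes from $\mathbf G$ alone, with $c^*=2h_1-h_2$. In Example~\ref{ex2} we have $c^*=0$, and the saving comes from $\mathbf D_3$ and $\mathbf D_4$.

\emph{Correctness.} The server computes $\sum_kX_k=\mathbf A\Sigma$. If $h=1$, this is $\Sigma$. If $h<1$, take a set of at most $q^{L(h+\gamma/2)}$ sequences that contains $\Sigma$ with probability $1-o(1)$. Each wrong sequence in it has the same image as $\Sigma$ with probability $q^{-n}$. So the error probability, averaged over $\mathbf A$, tends to $0$.

\emph{Key rate.} Each $\mathbf D_j$ has full row rank with probability $1-o(1)$. In that case, since some user is not a bystander, the constraints other than $\mathbf Gz=0$ define a space of dimension
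\[
d=(K-1)n-\sum_{j\in\cB}n_j\ge L(\rho^*+c^*)\ge Lc^* .
\]
If $c>0$, then $c\le d-\gamma L$, so $\mathbf G$ has rank $c$ on this space with probability $1-o(1)$. Thus, with probability $1-o(1)$,
\begin{equation}\label{eq:dim}
\dim\cK=d-c\le L(\rho^*+2K\gamma)+2K .
\end{equation}

\subsection{Proof of Security}

Write $\mathbf AW$ for the stacked vector $(\mathbf AW_k)_{k\in[K]}$. Given $W$, the vector $X$ is uniform on the coset $\mathbf AW+\cK$. So it depends on $W$ only through $\mathbf A\Sigma$, $(\mathbf D_j\mathbf AW_j)_{j\in\cB}$ and $\mathbf G(\mathbf AW)$.

Fix a security set $\cS$ and a colluding set $\cT$, and put $\cA=\cS\cup\cT$. Define
\[
F(W)=\big((\mathbf D_j\mathbf AW_j)_{j\in\cB\setminus\cA},\ \mathbf G(\mathbf AW)\big)\in\F_q^N,\qquad N=c+\sum_{j\in\cB\setminus\cA}n_j .
\]
The keys $Z_\cT$ are independent of $W$, and they are a function of $(X,W_\cT)$. Also $\cB\cap\cA\subseteq\cT$. Hence, for fixed matrices,
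\begin{align}
I(W_\cS;X\mid\Sigma,W_\cT,Z_\cT)&=I(W_\cS;X,Z_\cT\mid\Sigma,W_\cT)=I(W_\cS;X\mid\Sigma,W_\cT)\notag\\
&\le I(W_\cS;F(W)\mid\Sigma,W_\cT)\le N-H(F(W)\mid\Sigma,W_\cA).\label{eq:leak}
\end{align}
It remains to show that the last quantity is small on average. The map $F$ is not a universal hash, but its extra collisions are of finitely many kinds.

\begin{lemma}\label{lem:hash}
Let $(W,E)$ consist of $L$ i.i.d.\ copies of a finite pair $(w,e)$. Let $F$ be a random map into $\F_q^N$, independent of $(W,E)$, with $N=O(L)$. Let $\phi_1,\dots,\phi_r$ belong to a fixed finite family of functions of $w$, applied to blocks coordinatewise. Suppose that for all blocks $x,x'$,
\begin{equation}\label{eq:coll}
\Pr\big(F(x)=F(x')\big)\le q^{-N}\Big(1+\sum_{i=1}^rq^{\ell_i}\,\one[\phi_i(x)=\phi_i(x')]\Big),
\end{equation}
where $\ell_i\le L\big(H(\phi_i(w)\mid e)-\gamma\big)$ and $r=O(1)$. Then $N-H(F(W)\mid E,F)\to0$.
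\end{lemma}

\begin{proof}
Write $p(\cdot\mid E)$ for conditional probabilities given $E$. Then
\[
N-H(F(W)\mid E,F)=\mathbb E\,\log\Big(q^N\sum_{x'}p(x'\mid E)\,\one[F(x')=F(W)]\Big).
\]
The logarithm never exceeds $N$. For fixed $(W,E)$, Jensen's inequality and (\ref{eq:coll}) bound its mean over $F$ by
\[
\log\Big(1+\sum_iq^{\ell_i}p(\phi_i(W)\mid E)\Big).
\]
By Hoeffding's inequality, outside an event of probability $q^{-\Omega(L)}$ we have $p(\phi_i(W)\mid E)\le q^{-L(H(\phi_i(w)|e)-\gamma/2)}$ for every $i$. The expectation is therefore at most $Nq^{-\Omega(L)}+\log(1+rq^{-\gamma L/2})$, which tends to $0$.
\end{proof}

We check (\ref{eq:coll}) with $e=(\sigma,w_\cA)$, treating the two cases of the scheme in turn.

First, let $h=1$. For blocks $x,x'$, let $\cJ$ be the set of $j\in\cB\setminus\cA$ with $n_j>0$ and $x_j=x'_j$. If $x\ne x'$ or $c=0$, the collision probability is exactly $q^{-N}q^{\sum_{j\in\cJ}n_j}$. Otherwise it is $1$. So (\ref{eq:coll}) holds with the following terms.
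\begin{itemize}
\item For each nonempty $\cJ\subseteq\{j\in\cB\setminus\cA:n_j>0\}$, take $\phi(w)=w_\cJ$ and $\ell=\sum_{j\in\cJ}n_j$. By Lemma~\ref{lem:lp}, $\ell\le L(H(w_\cJ\mid e)-\gamma)$.
\item If $c>0$, also take $\phi(w)=w$ and $\ell=N$. By (\ref{eq:cstar}), $N\le L(e_\cA-\gamma)$.
\end{itemize}

Second, let $h<1$. Now $N=c$ and $c^*=\min_{\cA'\in\fA}e_{\cA'}$. We may assume $c>0$. View $x-x'$ as a $K\times L$ matrix, and let $\cV\subseteq\F_q^K$ be its column space. Then $\mathbf Ax=\mathbf Ax'$ with probability $q^{-n\dim\cV}$. If $\mathbf Ax\ne\mathbf Ax'$, then $\mathbf G$ produces a collision with probability $q^{-c}$. So (\ref{eq:coll}) holds with one term for each subspace $\cV\subseteq\F_q^K$, where $\phi_\cV$ is the quotient map $\F_q^K\to\F_q^K/\cV$ and
\[
\ell_\cV=c-n\dim\cV\le L(c^*-h\dim\cV-\gamma).
\]
It suffices to prove
\begin{equation}\label{eq:subspace}
c^*\le H(\phi_\cV(w)\mid e)+h\dim\cV .
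\end{equation}
For $\cV=\{0\}$, this reads $c^*\le e_\cA$, which is true. For $\cV\ne\{0\}$, it is immediate if $c^*\le h$. Otherwise, (\ref{eq:mild}) gives $H(w_k)\le h$ for all $k$. Choose $\dim\cV$ coordinates on which $\cV$ projects bijectively. These coordinates of $w$, together with $\phi_\cV(w)$, determine $w$. Hence $c^*\le e_\cA\le H(\phi_\cV(w)\mid e)+h\dim\cV$, proving (\ref{eq:subspace}).

In both cases, Lemma~\ref{lem:hash} shows that the right side of (\ref{eq:leak}) has expectation $o(1)$ over the matrices. Add up the error probability, the leakages for the finitely many pairs $(\cS,\cT)$, and the indicator that (\ref{eq:dim}) fails. This sum has expectation $o(1)$, so it is $o(1)$ for some fixed choice of the matrices. Letting $\gamma\to0$ slowly shows that $(h,\dots,h,\rho^*)$ is achievable with $\delta\to0$. \qed

\begin{remark}\label{rem:uniform}
Suppose that all inputs are independent and uniform. Then $\mathbf A$ is the identity and there is no decoding error. Each leakage is a conditional mutual information between linear functions of a uniform vector, so it is an integer. It therefore vanishes for large $L$. Thus $\rho^*$ is also the optimal key rate under zero error and zero leakage, and it must equal the rate in \cite[Theorem~1]{LZS}. The converse shows in addition that vanishing error, vanishing leakage rate and private randomness do not lower that rate.
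\end{remark}

\section{User Dropouts}\label{sec:drop}

Consider the two-round model of \cite{ZS_Agg}, with integers $0\le T<U\le K-1$ and keys of any size. In the first round, user $k$ sends $X_k$. The server then announces a set $\cU_1$ of at least $U$ surviving users. In the second round, each $k\in\cU_1$ sends $Y_k^{\cU_1}$. Both messages are functions of $(W_k,Z_k)$, and their lengths are at most $(R^{(1)}+o(1))L$ and $(R^{(2)}+o(1))L$, respectively.

For every $\cU_2\subseteq\cU_1$ with $|\cU_2|\ge U$, the server must decode $\Sigma_{\cU_1}$ from $X_{\cU_1}$ and $Y^{\cU_1}_{\cU_2}$ with vanishing error. For every $\cU_1$, every security set $\cS$, and every $\cT$ with $|\cT|\le T$, we require
\begin{equation}\label{eq:dropsec}
I\big(W_\cS;X,Y^{\cU_1}_{\cU_1}\,\big|\,\Sigma_{\cU_1},W_\cT,Z_\cT\big)\le\delta=o(L).
\end{equation}

\begin{theorem}\label{thm:drop}
Suppose that every user is protected, the source is admissible, and $H(\sigma_{\cU_1})\le h$ whenever $|\cU_1|\ge U$. (The last condition holds for independent inputs.) Then $(R^{(1)},R^{(2)})$ is achievable if and only if
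\[
R^{(1)}\ge h,\qquad R^{(2)}\ge\frac h{U-T}.
\]
\end{theorem}

In particular, for independent inputs, protecting the inputs one at a time takes the same communication as protecting them all jointly.

\begin{proof}
\emph{Converse.} Write $Y_k=Y_k^{[K]}$. The pairs $(X_k,Y_k)$ form the messages of a one-round scheme, so Lemmas~\ref{lem:joint} and \ref{lem:blind} apply to them. In particular $I(X_{-k},Y_{-k};\Sigma)=o(L)$. User $k$ may drop out in the second round, so $(X_k,X_{-k},Y_{-k})$ suffices to decode $\Sigma$. Fano's inequality gives $R^{(1)}\ge h$.

For the second round, fix $\cT$ with $|\cT|=T$, and fix $k\notin\cT$. Put $M=(X,Y_\cT)$. This is a function of $(X,W_\cT,Z_\cT)$. So (\ref{eq:dropsec}) with $\cU_1=[K]\setminus\{k\}$ and $\cS=\{k\}$ gives
\[
I(M;\Sigma\mid\Sigma_{-k},W_\cT)=I(M;W_k\mid\Sigma_{-k},W_\cT)\le I(X,Z_\cT;W_k\mid\Sigma_{-k},W_\cT)\le\delta .
\]
Lemma~\ref{lem:joint} with $\cA=\cT\cup\{k\}$ gives
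\[
I(M;\Sigma_{-k},W_\cT\mid\Sigma)=I(M;W_k,W_\cT\mid\Sigma)\le(K+1)\delta .
\]
The pair $\big((\sigma_{-k},w_\cT),\sigma\big)$ is connected by Lemma~\ref{lem:conn}. Hence Lemma~\ref{lem:dm} shows that $I(M;\Sigma)=o(L)$. Adding $U-T$ further second-round messages to $M$ allows $\Sigma$ to be decoded. Therefore $(U-T)R^{(2)}\ge h$.

\emph{Achievability.} We apply the scheme of \cite{LightSecAgg} to hashed inputs. Let $d=\lceil L(h+\gamma)/(U-T)\rceil$ and $n=(U-T)d$. As in Section~\ref{sec:ach}, some $\mathbf A\in\F_q^{n\times L}$ allows every $\Sigma_{\cU_1}$ to be decoded from $\mathbf A\Sigma_{\cU_1}$ with vanishing error.

Choose distinct $\alpha_1,\dots,\alpha_K\in\F_{q^d}$, and independent uniform polynomials $P_1,\dots,P_K$ of degree less than $U$ over $\F_{q^d}$. Let $N_k\in\F_q^n$ list the top $U-T$ coefficients of $P_k$. Set
\[
Z_j=\big(N_j,(P_k(\alpha_j))_{k\in[K]}\big),\qquad X_j=\mathbf AW_j+N_j,\qquad Y_j^{\cU_1}=\sum_{k\in\cU_1}P_k(\alpha_j).
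\]
Any $U$ second-round messages determine $\sum_{k\in\cU_1}P_k$, hence $\sum_{k\in\cU_1}N_k$, and hence $\mathbf A\Sigma_{\cU_1}$.

For security, extend $\cT$ to a set $\cT'$ of size $T$. The values of $P_k$ at $T$ points are uniform and independent of $N_k$. So $\big(X,(P_k(\alpha_j))_{k\in[K],j\in\cT'}\big)$ is uniform and independent of $W$. Together with $(\Sigma_{\cU_1},W_\cT)$, it determines $Z_\cT$ and $\sum_{k\in\cU_1}P_k$, and therefore all second-round messages. Thus (\ref{eq:dropsec}) holds with $\delta=0$, even for $\cS=[K]$. Letting $\gamma\to0$ completes the proof.
\end{proof}

\section{Discussion}

We have found the optimal communication and key rates of weakly secure summation for a broad class of sources. The answer has a simple reading when all users are protected. Security forces each message to carry $h$ fresh symbols per input symbol. Only the key and the spare entropy of the inputs can supply this randomness. A single uniform input has exactly entropy $h$, which is why the weak security of \cite{LZS}, like its counterpart in network coding \cite{BN}, is so cheap. Otherwise, for independent inputs, each unexposed user leaves a deficit $h-H(w_k)$ that the key must cover. This resembles entropic security \cite{DS}, where the key covers the entropy deficiency of the plaintext. The difference is that a plaintext can be compressed to its own entropy, whereas an input to secure summation can only be compressed to the entropy of the sum.

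Conditions (A2) and (A3) cannot simply be dropped. Take $K=3$ and $q=2$ without collusion.
\begin{itemize}
\item For (A2), let $w_1$ and $w_3$ be independent and uniform, and let $w_2=w_1+\nu$ for an independent biased bit $\nu$. Protect users $1$ and $2$ separately. They can deliver $\nu$ by the padded K\"orner--Marton scheme at rate $H(\nu)<1=h$, while user $3$ sends its input in the clear.
\item For (A3), let the inputs be independent with only $w_3$ biased, and protect only user $1$. Users $1$ and $2$ share a pad, and user $3$ sends its input in the clear at rate $H(w_3)<1=h$.
\end{itemize}

Our results leave three cases open: nonuniform bystanders, correlations that are not contained in the security sets, and admissible sources that violate (\ref{eq:mild}). In the last case the converse holds, but we do not have a matching scheme. The optimal key rate with dropouts is not determined here either. Finally, Lemma~\ref{lem:dm} makes no reference to the network, so it may also serve to remove the uniformity assumption from the decentralized and multi-server models of \cite{LZC,LZHC}.

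\end{document}
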